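\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\zz{\mathbb Z}
\def\qq{\mathbb Q}
\def\cc{\mathbb C}
\def\ff{\mathbb F}
\def\al{\alpha}
\def\ga{\gamma}
\def\la{\lambda}
\def\ii{\mathbf i}
\def\cA{\mathcal A}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cl}[1]{\textup{\textsf{#1}}}
\def\SP{\cl{\#P}}
\def\PP{\cl{PP}}
\def\NP{\cl{NP}}
\def\FP{\cl{FP}}
\def\MA{\cl{MA}}
\def\coMA{\cl{coMA}}
\def\coRP{\cl{coRP}}
\def\Conj{\textup{\textsc{GaloisConjugacy}}}
\def\Cont{\textup{\textsc{GaloisContainment}}}
\def\Zero{\textup{\textsc{RootIdentity}}}

\begin{document}

\title{Computing Galois groups by counting}
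\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Galois group} of an integer polynomial is a permutation group on its
complex roots. Whether it can be computed in polynomial time is a long-standing
open problem, and the standard upper bound is exponential time.

We prove that membership in the Galois group is in $\coMA^{\PP}$, and thus in
the second level of the counting hierarchy. For polynomials solvable by
radicals, we compute the whole group in $\FP^{\SP}$. Both results are
unconditional.

The proofs replace resolvents of exponential degree by sums over permutation
groups, which are needed only to polynomially many digits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
A polynomial of degree $n$ has a short description, and so does its Galois
group. The splitting field, which connects the two, can have degree $n!$. This
paper shows how to get from the polynomial to the group without writing down the
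field, or any other object of exponential size.

We draw on Computational Complexity, Algebraic Number Theory and Finite Group
Theory. The facts we need from these areas are stated in
Sections~\ref{s:CS} and~\ref{s:setup}.

\subsection{Galois groups of polynomials}
Let $f\in\zz[x]$ be a monic squarefree polynomial with roots
$\al_1,\ldots,\al_n\in\cc$. Rescaling the roots reduces every squarefree
rational polynomial to this case. Each $\tau\in\Gal(\overline\qq/\qq)$ defines a
permutation $g_\tau\in S_n$ by
$$
\tau(\al_i)\,=\,\al_{g_\tau(i)}\,.
$$
These permutations form the \emph{Galois group} $\Gal(f)\le S_n$.

Our input is the list of coefficients of $f$ in binary, together with disjoint
rational discs which isolate and number the roots. To \emph{compute} $\Gal(f)$
means to output generators. The associated decision problem is
$$
\Conj\,:=\,\big\{\,\exists^?\,g\in\Gal(f)\ :\ g(1)=u_1,\,\ldots,\,g(j)=u_j\,\big\},
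$$
where $j\le n$ and $u_1,\ldots,u_j$ are part of the input. In other words, we
ask if two tuples of algebraic numbers, given one coordinate at a time, are
conjugate over~$\qq$. For $j=n$, this is membership in $\Gal(f)$.

Lenstra's survey \cite[\S3]{Len92} asks for a polynomial time algorithm
computing $\Gal(f)$. The question is open even for solvable groups. Arvind and
Kurur \cite{AK03} took up the weaker problem of finding upper bounds below
exponential time. They obtained such bounds for the \emph{order} of the group,
assuming the Generalized Riemann Hypothesis (GRH).

\subsection{Main results}
We solve this weaker problem for the group itself, with no hypothesis.
Lenstra's question remains open.

\begin{thm}[Main theorem]\label{t:main}
$\Conj$ is in $\coMA^{\PP}\subseteq\PP^{\PP}$. Moreover, $\Gal(f)$ can be
computed in randomized polynomial time with an $\NP^{\PP}$ oracle, and in
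deterministic polynomial time with a $\PP^{\PP}$ oracle.
\end{thm}

For solvable groups we need only one level of counting, and no randomness.

\begin{thm}\label{t:solv}
If $f$ is solvable by radicals, then $\Gal(f)$ can be computed in $\FP^{\SP}$.
\end{thm}

Thus, computing a solvable Galois group reduces in polynomial time to computing
permanents.

Both theorems apply to identities between roots. The problem $\Zero$ asks
whether $\Psi(\al_1,\ldots,\al_n)=0$, where $\Psi$ is a given arithmetic formula
with operations $+,-,\times$ and integer constants.

\begin{cor}\label{c:zero}
$\Zero$ is in $\MA^{\PP}$. For $f$ solvable by radicals, it is in
$\cl{P}^{\SP}$.
\end{cor}

\subsection{Prior work on the Galois group problem}

\subsubsection{Poly-time results}
Landau \cite{Lan85} computes $\Gal(f)$ in time polynomial in the input size and
in $|\Gal(f)|$, which gives the exponential bound mentioned above. Landau and
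Miller \cite{LM85} decide in polynomial time whether $\Gal(f)$ is solvable.
Their algorithm finds the primitive groups from which $\Gal(f)$ is built, but
not the way they are glued together. Nilpotence can also be tested in polynomial
time \cite{AK12}.

\subsubsection{Conditional results}
Under the GRH, the order $|\Gal(f)|$ can be computed in $\FP^{\SP}$, and for
solvable groups in randomized polynomial time with an $\NP$ oracle \cite{AK03}.
The proofs count primes at which $f$ splits completely. The same paper finds
generators when the group is abelian.

\subsubsection{Resolvents}\label{sss:res}
Practical algorithms follow Stauduhar \cite{Sta73}; see Fieker and Kl\"uners
\cite{FK14} for the version in arbitrary degree. Suppose we know that
$\Gal(f)\le H'$, and let $H<H'$. To test whether $\Gal(f)\le H$, one evaluates a
suitable $H$-invariant polynomial at the roots and asks if the value is an
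integer.

A priori, this value has degree up to $[H':H]$. The usual proof that it
\emph{equals} a nearby integer therefore takes a number of digits proportional
to this index. The index can be exponential in $n$, even when $H$ is maximal and
$H'$ is solvable.

\subsection{Galois groups via moments}
We show that polynomially many digits suffice for every index, provided the
invariant is chosen at random. Let $\Cont$ be the problem of deciding whether
$\Gal(f)\le H$, where $H\le S_n$ is given by generators.

\begin{lemma}[Main lemma]\label{l:main}
$\Cont$ is in $\coRP^{\SP}$.
\end{lemma}

The algorithm picks a random integer matrix $r=(r_{ie})$, approximates
\begin{equation}\label{eq:test}
\sum_{h\in H}\ \prod_{i=1}^n\ \Big(\sum_{e=0}^{n-1} r_{ie}\,\al_{h(i)}^{\,e}\Big),
\end{equation}
and checks that the result is close to an integer.

\subsection{Proof outline}
It is classical that Galois stable sets of tuples of roots correspond to
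rational idempotents, see e.g.\ \cite[Ch.~VII]{LQ15}. Suppose that \emph{all}
moments of a set of tuples are close to integers. Rounding them gives a rational
element $E$ such that $E^2-E$ is very small. The algebra containing $E$ has
exponential dimension, but the denominators have only polynomially many digits.
Hence $E^2=E$, and the set is stable (Section~\ref{s:mom}).

There are too many moments to inspect. However, each one is determined by the
values of~\eqref{eq:test} at $n+1$ nearly uniform points, so a few random values
control them all (Section~\ref{s:proof}). This step is an approximate form of
the random self-reduction of polynomials \cite{BF90,Lip91}.

For Theorem~\ref{t:solv}, we descend from a solvable group $H$ containing the
Galois group. If the inclusion is strict, it is detected by a linear character
of a subgroup of \emph{polynomial} index in $H$. We find this character by
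Kummer theory, using Lagrange resolvents evaluated by the oracle
(Section~\ref{s:solv}).

\section{Discussion and implications}

\subsection{Comparison to other methods}
Arithmetic on exponentially long numbers can be carried out in the counting
hierarchy \cite{HAB02}. This underlies the upper bounds for signs of integers
given by circuits \cite{ABKM09}, for Hilbert's Nullstellensatz \cite{AGS26}, and
for the existential theory of the reals \cite{Mei26}. One could run the
resolvent test of~\S\ref{sss:res} in the same manner, at the cost of several
nested rounds of counting. Lemma~\ref{l:main} uses a single round, and every
number in it has polynomial length.

\subsection{Connections and implications}
Assume the GRH, so that $|\Gal(f)|$ is in $\FP^{\SP}$ by \cite{AK03}. Comparing
orders and applying Lemma~\ref{l:main}, we can then test the \emph{equality}
$\Gal(f)=H$ in $\coRP^{\SP}$. Since Merlin can supply $H$, this puts $\Conj$ in
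$\MA^{\PP}\cap\coMA^{\PP}$.

For solvable groups, Theorem~\ref{t:solv} gives the order in $\FP^{\SP}$ without
the GRH.

\section{Background in computational complexity}\label{s:CS}

We follow the conventions of \cite{AB09}. Functions in $\SP$ count accepting
paths of nondeterministic poly-time machines, and $\PP$ is the class of problems
which compare such a count to a threshold. As oracles, the two are equivalent,
and both can answer $\NP$ queries. The \emph{counting hierarchy} has levels
$\PP$, $\PP^{\PP}$, etc., each closed under complement. With a $\SP$ oracle, one
can sum a poly-time integer valued function over all strings of a given length.

A $\coRP$ algorithm accepts every positive instance, and rejects every negative
instance with probability at least~$\frac12$. In an $\MA$ protocol, Merlin sends
a string and Arthur checks it in randomized polynomial time. In $\MA^{\PP}$,
Arthur also has a $\PP$ oracle.

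The inclusion $\MA\subseteq\PP$ of Vereshchagin \cite{Ver92} holds relative to
every oracle. Indeed, if messages have $k$ bits, reduce the error below
$2^{-k-2}$ and count the accepted pairs of a message and a random string.
Therefore, $\coMA^{\PP}\subseteq\PP^{\PP}$.

\section{Definitions, notation, and standard tools}\label{s:setup}

\subsection{Standard notation}
Let $[n]=\{1,\ldots,n\}$ and $\ii=\sqrt{-1}$. Denote by $s\ge n$ the size of the
input, so that $|\al_i|\le 2^{s+1}$. For $u\in[n]^n$, write
$$
\al_u\,:=\,(\al_{u_1},\ldots,\al_{u_n}).
$$
The group $S_n$ acts on $[n]^n$ by $gu=(g(u_1),\ldots,g(u_n))$, so that
$\tau(\al_u)=\al_{g_\tau u}$. We identify $h\in S_n$ with the tuple
$(h(1),\ldots,h(n))$. On permutations, the action is then left multiplication.

\subsection{Algebraic numbers}\label{ss:num}
The roots $\al_i$ can be approximated to $b$ bits in time $(sb)^{O(1)}$.
Polynomials over number fields can be factored in polynomial time
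\cite{Len83,Lan85}. The minimal polynomial of an algebraic number can be
recovered from an approximation, with time and precision polynomial in given
bounds for its degree and for the bit length of its coefficients \cite{KLL88}.
In particular, one can decide in polynomial time whether a given algebraic
number lies in the field generated by a bounded number of others.

\begin{lemma}\label{l:sum}
Let $U\subseteq[n]^n$ have a poly-time membership test, and let
$P\in\zz[\ii][x_1,\ldots,x_n]$ be given by a formula. With a $\SP$ oracle, the
sum $\sum_{u\in U}P(\al_u)$ can be computed to within $2^{-b}$ in time
polynomial in $s$, $b$ and the size of~$P$.
\end{lemma}

\begin{proof}
Put $B=2^{b+1}n^n$. For each $u$, we can compute in polynomial time a Gaussian
integer within distance $2$ of $B\cdot P(\al_u)$. Use the oracle to sum the real
parts and the imaginary parts over $u\in U$, and divide by~$B$.
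\end{proof}

\subsection{Permutation groups}\label{ss:perm}
For permutation groups given by generators, the following can be done in
polynomial time \cite{Ser03}: testing membership, computing orders and normal
closures, listing the cosets of a subgroup of polynomial index, and computing in
coordinates in an elementary abelian quotient. In particular, for $S\le S_n$ and
a prime $\ell\le n$, one can find a basis of $\Hom(S,\ff_\ell)$ and evaluate its
elements.

A subgroup $K\le S_n$ is generated by any set which contains, for all $j$ and
$k$, an element of $K$ fixing $1,\ldots,j-1$ and sending $j$ to $k$, whenever
there is one. Such elements can be found by prefix search. Thus, if $K$ has a
poly-time membership test, we can find its generators with an $\NP$ oracle.

We can also find a chief series of $K$ with an $\NP$ oracle, by repeatedly
asking for a normal subgroup strictly between two consecutive terms.

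\subsection{Solvable groups}\label{ss:facts}
The next three theorems are used only in Section~\ref{s:solv}.

\smallskip
\noindent
(S1) A solvable primitive permutation group of degree $m$ has order at most
$m^4$ (P\'alfy \cite{Pal82}, Wolf \cite{Wolf82}).

\smallskip
\noindent
(S2) A solvable, irreducible and primitive subgroup of $\GL_d(\ff_\ell)$ has a
cyclic normal subgroup of index at most $d^{\,c_0}$, where $c_0$ is an absolute
constant. This is Suprunenko's structure theorem combined with the
P\'alfy--Wolf bound for completely reducible groups, see
\cite[\S\S19--20]{Sup76} and \cite[\S1, \S3]{MW93}.

\smallskip
\noindent
(S3) If $G\le S_n$ is solvable, then so is the group of all permutations which
preserve each $G$-orbit on $[n]^3$ (O'Brien, Ponomarenko, Vasil'ev and Vdovin
\cite{OPVV22}).

\section{Moments of stable sets}\label{s:mom}

\subsection{Definitions}
Call $U\subseteq[n]^n$ \emph{stable} if it is preserved by $\Gal(f)$. A subgroup
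$H\le S_n$ is stable if and only if $\Gal(f)\le H$.

For $e\in\{0,\ldots,n-1\}^n$, define the \emph{moment}
$$
M_U(e)\,:=\,\sum_{u\in U}\al_{u_1}^{e_1}\cdots\al_{u_n}^{e_n}\,.
$$
Moments are algebraic integers, so the moments of a stable set are in $\zz$.

Let $W=(\al_i^e)$ be the Vandermonde matrix, with rows $i\in[n]$ and columns
$0\le e<n$. Then $T:=W^{\top}W$ is an integer matrix, and $D:=\det T\neq0$ is
the discriminant of $f$. Put
$$
R\,:=\,n!\,2^{(s+1)n^2}.
$$
We have $1\le|\det W|\le R$, so $|D|\le R^2$. By Cramer's rule, every row and
every column of $W^{-1}$ has sum of absolute values at most $R$.

Finally, let
$$
\cA\,:=\,\zz[x_1,\ldots,x_n]\big/\big(f(x_1),\ldots,f(x_n)\big).
$$
Since $f$ is monic, this ring is free over $\zz$ on the monomials $x^e$,
$e\in\{0,\ldots,n-1\}^n$. If $E\in\cA\otimes\qq$ has coefficient vector $c$,
then its vector of values $\big(E(\al_u)\big)_{u\in[n]^n}$ is $W^{\otimes n}c$.

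\subsection{Characterization of stable sets}

\begin{prop}\label{p:round}
Let $q$ be a positive integer and let $\delta:=1/(4q^2R^{6n})$. Suppose every
moment of $U\subseteq[n]^n$ is within distance $\delta$ of $q^{-1}\zz$. Then $U$
is stable.
\end{prop}

\begin{proof}
The vector of moments is $M_U=(W^\top)^{\otimes n}\,\mathbf 1_U$, where
$\mathbf 1_U$ is the indicator vector of $U$. Choose a vector $\mu$ with entries
in $q^{-1}\zz$ such that $\|\mu-M_U\|_\infty\le\delta$.

Let $E$ be the element with coefficient vector $(T^{-1})^{\otimes n}\mu$. Since
$DT^{-1}$ is an integer matrix, we have $qD^nE\in\cA$, and therefore
\begin{equation}\label{eq:den}
q^2D^{2n}\,(E^2-E)\,\in\,\cA\,.
\end{equation}

Since $WT^{-1}=(W^\top)^{-1}$, the vector of values of $E$ is
$w=\big((W^\top)^{-1}\big)^{\otimes n}\mu$. Hence
\begin{equation}\label{eq:close}
\|w-\mathbf 1_U\|_\infty\,\le\,R^n\delta\,\le\,\tfrac14\,.
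\end{equation}
It follows that $|w_u^2-w_u|\le 2R^n\delta$ for all $u$. These are the values of
$E^2-E$. Applying $(W^{-1})^{\otimes n}$, we see that every coefficient of
$E^2-E$ has absolute value at most
$$
2R^{2n}\delta\,=\,\frac1{2q^2R^{4n}}\,<\,\frac1{q^2D^{2n}}\,.
$$
By \eqref{eq:den}, all these coefficients are zero.

Thus every $w_u$ is $0$ or $1$, and \eqref{eq:close} gives $w=\mathbf 1_U$. We
conclude that $U=\{u:E(\al_u)=1\}$. This set is stable because $E$ has rational
coefficients.
\end{proof}

\section{Proof of Main Lemma~\ref{l:main} and Main Theorem~\ref{t:main}}
\label{s:proof}

\subsection{The construction}
For a matrix $r=(r_{ie})$, with $i\in[n]$ and $0\le e<n$, put
$$
\Phi_U(r)\,:=\,\sum_{u\in U}\ \prod_{i=1}^n
\Big(\sum_{e=0}^{n-1}r_{ie}\,\al_{u_i}^{\,e}\Big).
$$
This is a homogeneous polynomial of degree $n$ in $r$, whose coefficients are
the moments of $U$. Set
$$
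m:=(n+1)!\,,\qquad q:=m^n,\qquad B:=4n(n+1)m\,,\qquad
\varepsilon:=2^{-n-1}\delta\,,
$$
with $\delta$ as in Proposition~\ref{p:round}. Both $\log B$ and
$\log(1/\varepsilon)$ are polynomial in $s$. Call an integer matrix $r$
\emph{good} if $\dist\big(\Phi_U(r),\zz\big)\le\varepsilon$.

\begin{prop}\label{p:random}
If $U$ is not stable, then a uniform random $r\in[B]^{n\times n}$ fails to be
good with probability at least $\frac1{2(n+1)}$.
\end{prop}

\begin{proof}
Suppose the probability is smaller. Fix $e\in\{0,\ldots,n-1\}^n$. Let $a$ be the
matrix with ones in the $n$ positions $(i,e_i)$ and zeros elsewhere, so that
$\Phi_U(a)=M_U(e)$.

For $j\in[n+1]$, the matrix $r_j:=r+(m/j)\,a$ has integer entries. Its
distribution is within total variation distance $nm/B=\frac1{4(n+1)}$ of the
distribution of $r$. So $r_j$ fails to be good with probability less than
$\frac3{4(n+1)}$. By the union bound, we can fix $r$ such that all of
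$r_1,\ldots,r_{n+1}$ are good.

The function $j\mapsto\Phi_U(ma+jr)$ is a polynomial of degree at most $n$, so
its finite difference of order $n+1$ vanishes. By homogeneity, its value at $0$
is $q\,M_U(e)$, and its value at $j\in[n+1]$ is $j^n\,\Phi_U(r_j)$. Therefore,
$$
q\,M_U(e)\,=\,\sum_{j=1}^{n+1}(-1)^{j+1}\binom{n+1}{j}\,j^n\,\Phi_U(r_j).
$$
The right-hand side is within $2^{n+1}(n+1)^n\varepsilon\le q\delta$ of an
integer. Thus $M_U(e)$ is within $\delta$ of $q^{-1}\zz$. Since $e$ was
arbitrary, Proposition~\ref{p:round} shows that $U$ is stable.
\end{proof}

\subsection{Proof of Lemma~\ref{l:main}}
Choose $r\in[B]^{n\times n}$ uniformly at random, and compute $\Phi_H(r)$ to
within $\varepsilon/3$ by Lemma~\ref{l:sum}. Say that $H$ \emph{passes} at $r$
if the result is within $\varepsilon/2$ of an integer.

If $\Gal(f)\le H$, then $\Phi_H(r)\in\zz$, so $H$ always passes. Otherwise, $H$
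can pass only at good matrices. By Proposition~\ref{p:random}, it fails with
probability at least $\frac1{2(n+1)}$. Accept if $H$ passes $2(n+1)$ independent
trials. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Every subgroup of $S_n$ is generated by at most $\log_2 n!$ elements. To prove
that an instance of $\Conj$ is negative, Merlin sends generators of a group $H$.
Arthur uses an $\NP$ query to check that no element of $H$ maps $(1,\ldots,j)$
to $(u_1,\ldots,u_j)$. He then checks that $\Gal(f)\le H$ by running the
algorithm of Lemma~\ref{l:main} twice.

On a negative instance, the message $H=\Gal(f)$ is always accepted. On a
positive instance, a group which survives the first check does not contain
$\Gal(f)$, and is rejected with probability at least $\frac34$. Hence
$\Conj\in\coMA^{\PP}$. The prefix search of~\S\ref{ss:perm} now computes
$\Gal(f)$ with a $\PP^{\PP}$ oracle.

For the randomized algorithm, note that $S_n$ has $2^{n^{O(1)}}$ subgroups.
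Choose a list of polynomially many independent random matrices $r$. By the union
bound, with probability at least $\frac34$, the subgroups which pass at every
matrix on the list are exactly those containing $\Gal(f)$. In this event,
$\Gal(f)$ is the passing subgroup of least order. For a fixed list, passing is a
predicate in $\cl{P}^{\PP}$, so this subgroup can be found with an $\NP^{\PP}$
oracle. \qed

\section{Descent in solvable groups}\label{s:solv}

\subsection{Definitions}
In this section, $G\le\Gal(f)$ denotes the image of
$\Gal\big(\overline\qq/\qq(\ii)\big)$. Then $\Gal(f)$ is generated by $G$ and
complex conjugation, and the latter permutation can be read off approximations
to the roots. So it suffices to compute $G$.

Let $H\le S_n$ be solvable. Each chief factor $V$ of $H$ is an irreducible
$\ff_\ell H$-module for some prime $\ell\le n$. We have $\dim V\le n$, since
$|V|$ divides $n!$. Write $V^*$ for the dual module.

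\subsection{Characterization of proper subgroups}

\begin{lemma}\label{l:char}
Fix a chief series of a solvable group $H$. For each of its factors $V$, choose
a nonzero $\la_V\in V^*$, and let $S_V\le H$ be its stabilizer. If $G$ is a
proper subgroup of $H$, then for some $V$ there is a nonzero homomorphism
$\chi:S_V\to\ff_\ell$ which vanishes on $G\cap S_V$. Here $\ell$ is the
characteristic of~$V$.
\end{lemma}

\begin{proof}
Let $H=N_0>N_1>\cdots$ be the series, and let $M\ge G$ be a maximal subgroup of
$H$. Take the least $j$ with $N_j\le M$, and put $V=N_{j-1}/N_j$. Then
$H=N_{j-1}M$. The subgroup $(M\cap N_{j-1})/N_j$ of the abelian group $V$ is
proper and is normalized by $N_{j-1}$ and by $M$. Hence it is trivial.

So every $h\in H$ can be written as $h=vy$ with $v\in N_{j-1}$ and $y\in M$, and
the class $z(h)\in V$ of $v$ is well defined. We have
$$
z(hh')\,=\,z(h)+h\cdot z(h').
$$
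It follows that $\chi:=\la_V\circ z$ is a homomorphism on $S_V$. It is nonzero,
since $S_V$ contains $N_{j-1}$ and $z(N_{j-1})=V$. It vanishes on $G\cap S_V$,
since $z$ vanishes on $M$.
\end{proof}

\begin{lemma}\label{l:orbit}
There is an absolute constant $c$ such that, for every solvable $H\le S_n$ and
every chief factor $V$ of $H$, some nonzero $\la\in V^*$ has $H$-orbit of size
at most $n^c$.
\end{lemma}

\begin{proof}
We first show that every eigenvalue of every $h\in H$ on $V$ has multiplicative
order at most $n^5$.

Take a maximal chain of $H$-invariant partitions of $[n]$, from the partition
into orbits down to the partition into points. Let $K_j\trianglelefteq H$ be the
subgroup which preserves each block of the $j$-th partition. By maximality, each
step subdivides the blocks in a single $H$-orbit of blocks. The stabilizer of
such a block $\beta$ induces a primitive group $P_\beta$ on the sub-blocks
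of~$\beta$. By (S1), we have $|P_\beta|\le n^4$.

The quotient $K_j/K_{j+1}$ embeds $H$-equivariantly in
$\Pi:=\prod_\beta P_\beta$. By the Jordan--H\"older theorem, for some $j$ we can
write $V\simeq X/Y$, where $Y\trianglelefteq X\le\Pi$ are $H$-invariant.

Group the factors of $\Pi$ by the cycles of $h$ on the blocks:
$\Pi=\Pi_1\times\Pi_2\times\cdots$. The subgroups
$X\cap(\Pi_1\times\cdots\times\Pi_k)$ induce an $h$-invariant filtration of $V$,
whose $k$-th factor is a section of $\Pi_k$. If the $k$-th cycle has length $t$
and contains $\beta$, then $h^{t|P_\beta|}$ acts trivially on $\Pi_k$. Since
$t|P_\beta|\le n^5$, the claim follows. It holds for $V^*$ as well.

Now write $V^*=V_1\oplus\cdots\oplus V_p$, where $H$ permutes the nonzero
summands and $p\le n$ is as large as possible. The stabilizer of $V_1$ has index
$p$, and its image $Q\le\GL(V_1)$ is irreducible and primitive. By (S2), the
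group $Q$ has a cyclic normal subgroup $\langle a\rangle$ of index at most
$n^{c_0}$.

By Clifford's theorem and primitivity, $V_1$ is a direct sum of isomorphic
irreducible $\langle a\rangle$-modules. So the order of $a$ equals the order of
any of its eigenvalues, which is at most $n^5$. The $H$-orbit of any vector of
$V_1$ therefore has size at most $p\,|Q|\le n^{c_0+6}$.
\end{proof}

\subsection{The construction}
We need polynomials concentrated at one tuple of roots. Let $L_1,\ldots,L_n$ be
the Lagrange polynomials, so that $L_j(\al_k)$ is $1$ for $j=k$ and $0$
otherwise. Obtain $p_j\in\zz[\ii][x]$ by rounding the coefficients of $2^bL_j$
with error at most $1$. Then $|2^{-b}p_j(\al_k)-L_j(\al_k)|\le R\,2^{-b}$. Put
$$
\Lambda:=2^{bn},\qquad P_u:=p_{u_1}(x_1)\cdots p_{u_n}(x_n).
$$
Given $0<\eta<1$, a suitable $b=O(\log (nR/\eta))$ ensures that
\begin{equation}\label{eq:peak}
\big|P_u(\al_u)/\Lambda-1\big|\le\eta
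\qquad\text{and}\qquad
\big|P_u(\al_v)/\Lambda\big|\le\eta\quad\text{for all }v\ne u.
\end{equation}

\begin{prop}\label{p:orbits}
Suppose $G\le H\le S_n$, and let $K\le H$ have index $t$. Given $H$, $K$ and a
$\SP$ oracle, one can compute in time $(st)^{O(1)}$:
\begin{enumerate}
\item the orbits of $G$ on $H/K$, and
\item an algebraic integer $\theta$ of degree at most $t$ over $\qq(\ii)$, which
is fixed by $\tau\in\Gal\big(\overline\qq/\qq(\ii)\big)$ if and only if
$g_\tau\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
List the cosets $h_1K=K,\,h_2K,\,\ldots,\,h_tK$. Take $\eta=1/(4t^2\,n!)$ and
put
$$
P\,:=\,\sum_{j=1}^t\,j\,P_{h_j}\,,\qquad
\theta_j\,:=\,\sum_{h\in h_jK}P(\al_h).
$$
By \eqref{eq:peak}, we have $|\theta_j/\Lambda-j|\le\frac14$. So the $\theta_j$
are at mutual distance at least $\Lambda/2\ge1$.

An automorphism $\tau$ fixing $\ii$ permutes the $\theta_j$ in the same way that
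$g_\tau\in H$ permutes the cosets. Hence $\prod_j(Z-\theta_j)$ has coefficients
in $\zz[\ii]$. They have $(st)^{O(1)}$ bits, so we can find them by
Lemma~\ref{l:sum} and rounding.

Factor this polynomial over $\qq(\ii)$. The root sets of the monic irreducible
factors correspond to the orbits of $G$. At each $\theta_j$, one factor vanishes
and the others have absolute value at least $1$, so these root sets can be
identified numerically. Finally, take $\theta:=\theta_1$.
\end{proof}

\begin{prop}\label{p:kummer}
Suppose $G\le H\le S_n$, let $S\le H$ have index $t$, and let $\ell\le n$ be
prime. Given $H$, $S$ and a $\SP$ oracle, one can find in time $(st)^{O(1)}$ a
nonzero homomorphism $\chi:S\to\ff_\ell$ vanishing on $G\cap S$, or determine
that there is none.
\end{prop}

\begin{proof}
Let $\theta$ be given by Proposition~\ref{p:orbits} for $K=S$. Put
$\zeta=e^{2\pi\ii/\ell}$ and $F=\qq(\ii,\theta,\zeta)$. The image of
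$\Gal\big(\overline\qq/\qq(\ii,\theta)\big)$ in $S_n$ is $G\cap S$. So the image
$G'$ of $\Gal(\overline\qq/F)$ is a normal subgroup of $G\cap S$, of index
dividing $\ell-1$. Thus a homomorphism to $\ff_\ell$ vanishes on $G\cap S$ if
and only if it vanishes on $G'$.

Compute a basis $\chi_1,\ldots,\chi_d$ of $\Hom(S,\ff_\ell)$, where $d\le n$.
Take $\eta=1/(2\cdot n!)$ and define the Lagrange resolvents
$$
\ga_j\,:=\,\sum_{h\in S}\zeta^{-\chi_j(h)}\,P_{\mathrm{id}}(\al_h).
$$
By \eqref{eq:peak}, we have $|\ga_j/\Lambda-1|\le\frac12$, so $\ga_j\ne0$. For
$\tau\in\Gal(\overline\qq/F)$, the substitution $h\mapsto g_\tau h$ gives
$\tau(\ga_j)=\zeta^{\chi_j(g_\tau)}\ga_j$. Consequently, for
$a\in\{0,\ldots,\ell-1\}^d$,
\begin{equation}\label{eq:kummer}
a_1\chi_1+\cdots+a_d\chi_d\ \text{ vanishes on }G\cap S
\quad\Longleftrightarrow\quad
\ga_1^{a_1}\cdots\ga_d^{a_d}\in F.
\end{equation}

The product on the right is an algebraic integer whose $\ell$-th power is in
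$F$. So its degree over $\qq$ is at most $2t\ell^2$. All its conjugates have
absolute value at most $2^{s^{O(1)}}$.

Use Lemma~\ref{l:sum}, applied to the fibers of each $\chi_j$, to compute
$(st)^{O(1)}$ bits of $\ga_1,\ldots,\ga_d$ once and for all.
By~\S\ref{ss:num}, the right-hand side of \eqref{eq:kummer} can then be decided
for any given $a$ in polynomial time, with no further use of the oracle. Finding
a nonzero solution $a$ is now an $\NP$ search problem.
\end{proof}

\subsection{An example}
Let $f=(x^2-2)(x^2-3)(x^2-6)$, with $\al_1=\sqrt2$, $\al_3=\sqrt3$,
$\al_5=\sqrt6$ and $\al_{2j}=-\al_{2j-1}$. Take
$S=H=\langle(12),(34),(56)\rangle$ and $\ell=2$. Let $\chi_j(h)$ record whether
$h$ contains the $j$-th transposition.

Here the polynomial $(1+x_1)(1+x_3)(1+x_5)$ can be used in place of
$P_{\mathrm{id}}$, and gives
$$
\ga_1=8\sqrt2,\qquad\ga_2=8\sqrt3,\qquad\ga_3=8\sqrt6.
$$
The only nonzero solution of \eqref{eq:kummer} is $a=(1,1,1)$, for which the
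product is $3072$. Thus $G$ lies in the kernel of $\chi_1+\chi_2+\chi_3$, a
group of order $4$.

\subsection{Proof of Theorem~\ref{t:solv}}
We may assume that $n\ge3$. Apply Proposition~\ref{p:orbits} to $S_n$ and the
pointwise stabilizer of $\{1,2,3\}$. This gives the orbits of $G$ on triples of
distinct points, and hence on $[n]^3$. Let $H$ be the group of all permutations
preserving these orbits. It contains $G$, it is solvable by (S3), and we find
its generators as in~\S\ref{ss:perm}.

Now repeat the following steps.
\begin{enumerate}
\item Compute a chief series of $H$. For each factor $V$, find a nonzero
$\la_V\in V^*$ with orbit of size at most $n^c$, and compute its stabilizer
$S_V$. Such $\la_V$ exists by Lemma~\ref{l:orbit}, and finding it is an $\NP$
search problem.
\item Apply Proposition~\ref{p:kummer} to each $S_V$ and the characteristic
$\ell$ of $V$. If no homomorphism is found, stop and output $H$.
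\item Otherwise, let $K<S_V$ be the kernel of a homomorphism that was found. It
has index at most $n^{c+1}$ in $H$. By Proposition~\ref{p:orbits}, compute the
$G$-orbit $O\subseteq H/K$ of the coset $K$. Replace $H$ by
$\{h\in H:hO=O\}$.
\end{enumerate}

In step~(3), the new group contains $G$ and has a poly-time membership test, so
we can find its generators. Since $G\cap S_V\le K$, the orbit $O$ contains no
coset $hK$ with $h\in S_V\smallsetminus K$. Thus $O\ne H/K$, and the new group
is a proper subgroup of~$H$.

The loop therefore stops after at most $1+\log_2n!$ rounds, each taking
polynomial time. When it stops, Lemma~\ref{l:char} shows that $H=G$. \qed

\subsection{Proof of Corollary~\ref{c:zero}}
Let $\psi=\Psi(\al_1,\ldots,\al_n)$, and let $H\ge\Gal(f)$. For $h\in H$, let
$y_h$ be an approximation to $\Psi(\al_h)$ with error at most $\frac14$,
computed in polynomial time. One $\NP$ query decides whether $|y_h|\le\frac12$
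for all $h\in H$.

If so, then all conjugates of the algebraic integer $\psi$ have absolute value
less than $1$, and hence $\psi=0$. Conversely, if $\psi=0$, the condition holds
for $H=\Gal(f)$.

In general, Merlin supplies $H$ and Arthur checks the containment by
Lemma~\ref{l:main}. In the solvable case, we compute $H=\Gal(f)$ by
Theorem~\ref{t:solv}. \qed

\section{Final remarks}

\subsection{}
We do not know if Theorem~\ref{t:solv} holds for all polynomials.
Propositions~\ref{p:orbits} and~\ref{p:kummer} do not use solvability, but
Lemma~\ref{l:orbit} does. For example, the group
$(\zz/2\zz)\wr\GL_{2d}(\ff_2)$ acts on $n=2(4^d-1)$ points and has
$\bigwedge^d\ff_2^{2d}$ as a chief factor. The orbit of a decomposable vector in
this module has size $n^{\Theta(\log n)}$.

\subsection{}
It would be interesting to know whether $\Conj$ lies in the polynomial
hierarchy. In both algorithms, an $\NP$ oracle suffices for everything except
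the sums in Lemma~\ref{l:sum}. Approximate counting is not accurate enough for
these sums, since we need their fractional parts.

\begin{thebibliography}{ABKM09}

\bibitem[ABKM09]{ABKM09}
E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen and P.~B.~Miltersen,
On the complexity of numerical analysis, \emph{SIAM J. Comput.}~38 (2009).

\bibitem[AGS26]{AGS26}
R.~Andrews, A.~Garg and \'E.~Schost,
Hilbert's Nullstellensatz is in the counting hierarchy, arXiv:2602.17904.

\bibitem[AB09]{AB09}
S.~Arora and B.~Barak, \emph{Computational complexity: a modern approach},
Cambridge Univ. Press, 2009.

\bibitem[AK03]{AK03}
V.~Arvind and P.~P.~Kurur, Upper bounds on the complexity of some Galois theory
problems, in \emph{Proc. ISAAC}, 2003.

\bibitem[AK12]{AK12}
V.~Arvind and P.~P.~Kurur, Testing nilpotence of Galois groups in polynomial
time, \emph{ACM Trans. Algorithms}~8 (2012).

\bibitem[BF90]{BF90}
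D.~Beaver and J.~Feigenbaum, Hiding instances in multioracle queries,
in \emph{Proc. STACS}, 1990.

\bibitem[FK14]{FK14}
C.~Fieker and J.~Kl\"uners, Computation of Galois groups of rational
polynomials, \emph{LMS J. Comput. Math.}~17 (2014).

\bibitem[HAB02]{HAB02}
W.~Hesse, E.~Allender and D.~A.~M.~Barrington, Uniform constant-depth threshold
circuits for division and iterated multiplication,
\emph{J. Comput. System Sci.}~65 (2002).

\bibitem[KLL88]{KLL88}
R.~Kannan, A.~K.~Lenstra and L.~Lov\'asz, Polynomial factorization and
nonrandomness of bits of algebraic and some transcendental numbers,
\emph{Math. Comp.}~50 (1988).

\bibitem[Lan85]{Lan85}
S.~Landau, Factoring polynomials over algebraic number fields,
\emph{SIAM J. Comput.}~14 (1985).

\bibitem[LM85]{LM85}
S.~Landau and G.~L.~Miller, Solvability by radicals is in polynomial time,
\emph{J. Comput. System Sci.}~30 (1985).

\bibitem[Len83]{Len83}
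A.~K.~Lenstra, Factoring polynomials over algebraic number fields,
in \emph{Proc. EUROCAL}, 1983.

\bibitem[Len92]{Len92}
H.~W.~Lenstra, Jr., Algorithms in algebraic number theory,
\emph{Bull. AMS}~26 (1992).

\bibitem[Lip91]{Lip91}
R.~J.~Lipton, New directions in testing,
in \emph{Distributed computing and cryptography}, AMS, 1991.

\bibitem[LQ15]{LQ15}
H.~Lombardi and C.~Quitt\'e, \emph{Commutative algebra: constructive methods},
Springer, 2015.

\bibitem[MW93]{MW93}
O.~Manz and T.~R.~Wolf, \emph{Representations of solvable groups},
Cambridge Univ. Press, 1993.

\bibitem[Mei26]{Mei26}
A.~Meiburg, $\exists\mathbb R\subseteq\mathsf{CH}$, arXiv:2610.10514.

\bibitem[OPVV22]{OPVV22}
E.~A.~O'Brien, I.~Ponomarenko, A.~V.~Vasil'ev and E.~Vdovin, The $3$-closure of
a solvable permutation group is solvable, \emph{J. Algebra}~607 (2022).

\bibitem[P\'al82]{Pal82}
P.~P.~P\'alfy, A polynomial bound for the orders of primitive solvable groups,
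\emph{J. Algebra}~77 (1982).

\bibitem[Ser03]{Ser03}
\'A.~Seress, \emph{Permutation group algorithms}, Cambridge Univ. Press, 2003.

\bibitem[Sta73]{Sta73}
R.~P.~Stauduhar, The determination of Galois groups,
\emph{Math. Comp.}~27 (1973).

\bibitem[Sup76]{Sup76}
D.~A.~Suprunenko, \emph{Matrix groups}, AMS, 1976.

\bibitem[Ver92]{Ver92}
N.~K.~Vereshchagin, On the power of PP,
in \emph{Proc. 7th Structure in Complexity Theory}, 1992.

\bibitem[Wolf82]{Wolf82}
T.~R.~Wolf, Solvable and nilpotent subgroups of $\GL(n,q^m)$,
\emph{Canad. J. Math.}~34 (1982).

\end{thebibliography}

\end{document}
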